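\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Est}{\operatorname{Est}}
\newcommand{\cA}{\mathcal A}
\newcommand{\tO}{\widetilde O}

\title{Cut Sparsification in Dynamic Streams Pays Only\\ $\sqrt{\log(1/\delta)}$ for High Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All cuts of an $n$-vertex graph can be approximated in one pass over a dynamic stream with $\tO(n)$ bits. Independent repetition lowers the failure probability to $\delta$ and multiplies the space by $\log(1/\delta)$. Nelson and Yu showed that this factor is necessary when the output must contain a spanning forest of the input. Their argument does not apply when only the \emph{values} of the cuts are wanted.

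We determine the dependence on $\delta$ for cut values. For fixed $\varepsilon$, approximating all cuts of a dynamic multigraph within $1\pm\varepsilon$, with failure probability $\delta$, takes
\[
\widetilde\Theta\bigl(n\cdot\min\{n,\sqrt{\log(1/\delta)}\}\bigr)
\]
bits. The same bound is tight for computing a cut sparsifier and for approximating the minimum cut. The upper bound also holds for simple graphs. It is a black-box amplification whose number of calls per update does not depend on $\delta$.

The algorithm splits the graph into about $\log(1/\delta)$ bipartite pieces and sketches each piece independently. A lossless expander ensures that a cut can concentrate on a few pieces only in ways that exact degree counts already reveal. The lower bound finds, in every lattice of small index, a short vector whose signs follow a cut.
\end{abstract}

\section{Introduction}

In a dynamic graph stream, edges on the vertex set $[n]$ are inserted and deleted, and an algorithm with little memory must answer questions about the graph that remains. Ahn, Guha, and McGregor~\cite{AGM12a,AGM12b} showed that $\tO(n)$ bits suffice to find a spanning forest, and also to approximate the values of all $2^n$ cuts at once. Later work extended this to spectral sparsifiers~\cite{KLMMS14} and to cuts of weighted graphs~\cite{CKL22}.

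These algorithms fail with inverse-polynomial probability. A much smaller failure probability $\delta$ is needed when a union bound ranges over exponentially many inputs, for instance when the input may depend on leaked information about the algorithm's coins. The standard remedy is to run $O(\log(1/\delta))$ copies and take medians.

For spanning forests this remedy is optimal. Nelson and Yu~\cite{NY19} proved a lower bound of $\Omega(n\log(n/\delta)\log^2n)$ bits for $2^{-n^{1-\zeta}}\le\delta\le1/3$ and any fixed $\zeta>0$. The bound extends to every sparsifier that is a reweighted subgraph of the input. However, its proof decodes information from the edges in the output, and the value of a cut does not name any edge.

This leaves a basic question: \emph{does approximating the cuts of a dynamic graph require space proportional to $n\log(1/\delta)$?} To our knowledge, no upper bound better than repetition was known.

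\subsection{Our results}

We show that the answer is no, and that the correct overhead is the square root of $\log(1/\delta)$. Throughout, $\tO$ and $\widetilde\Theta$ hide factors polylogarithmic in $n$ and $1/\varepsilon$.

\begin{theorem}[Informal upper bound, see Theorem~\ref{thm:amplify} and Corollary~\ref{cor:upper}]\label{thm:intro-upper}
There is a one-pass algorithm for dynamic multigraph streams that, with probability at least $1-\delta$, approximates every cut within a factor $1\pm\varepsilon$. It uses $\tO\bigl(n\sqrt{\log(1/\delta)}\cdot\varepsilon^{-O(1)}\bigr)$ bits.
\end{theorem}

The theorem is a reduction that accepts any constant-error algorithm for cuts. Each update is forwarded to only $\tO(\varepsilon^{-2})$ copies of that algorithm, however small $\delta$ is. The square root cannot be improved, even if we only ask whether some cut is empty.

\begin{theorem}[Informal lower bound, see Theorem~\ref{thm:lower}]\label{thm:intro-lower}
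Deciding connectivity of a dynamic multigraph on streams of polynomial length, with failure probability $\delta$, requires $\widetilde\Omega\bigl(n\cdot\min\{n,\sqrt{\log(1/\delta)}\}\bigr)$ bits.
\end{theorem}

Together the two theorems settle the space complexity of cut sparsification and of approximate minimum cut at every confidence level, up to polylogarithmic factors (Corollary~\ref{cor:tight}). They also separate two kinds of sparsifiers. At $\delta=2^{-\sqrt n}$, a sparsifier can be computed in $\tO(n^{5/4})$ bits, whereas one that is a subgraph of the input needs $\Omega(n^{3/2})$ bits by~\cite{NY19}.

The results have three limitations. The lower bound uses edges of polynomial multiplicity, so we do not claim optimality for simple graphs. The exponent of $1/\varepsilon$ is not optimized. Finally, evaluating a given cut is efficient, but we convert these estimates into an explicit sparse graph by exhaustive search.

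\subsection{Related work}

\paragraph{The price of confidence.}
A multiplicative $\log(1/\delta)$ is necessary for norm estimation~\cite{JW13} and for finding a nonzero coordinate of a vector~\cite{KNPWWY17}. The latter bound underlies~\cite{NY19}. Chao, Cen, Ma, and Wang~\cite{CCMW26} recently studied the optimal space for spanning forests at every confidence level. In the other direction, B\l asiok~\cite{Bla18} improved on repetition for counting distinct elements in insertion-only streams.

\paragraph{Expanders and sparse recovery.}
Berinde, Gilbert, Indyk, Karloff, and Strauss~\cite{BGIKS08} showed that under a lossless expander, collisions among the coordinates of a sparse vector carry little $\ell_1$ mass. We use their observation in Lemma~\ref{lem:one}, together with the list-decoding view of expansion (see~\cite{GUV09}). Splitting a graph according to pairs of vertex classes is a familiar device in distributed computing, for example in~\cite{DLP12}.

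\paragraph{Turnstile algorithms and linear sketches.}
Li, Nguyen, and Woodruff~\cite{LNW14} reduced turnstile algorithms to linear sketches on very long streams. Jiang, Liu, and Yu~\cite{JLY26} did so for streams of polynomial length. Our lower bound uses their theorem, which loses only a constant factor in the failure probability. The potential function in Lemma~\ref{lem:lattice} is modeled on the canonical filtration of a lattice (see~\cite{RS24}). Projecting a sign pattern, as in Lemma~\ref{lem:signs}, is the dual-certificate technique of compressed sensing~\cite{CRT06}.

\section{Technical overview}

\subsection{The algorithm}

\paragraph{Many independent pieces.}
Divide the vertices into $m$ buckets. The edges between two buckets form a \emph{piece}. There are $m^2$ pieces, but each vertex lies in only $O(m)$ of them, so independent cut sketches for all pieces take $\tO(nm)$ bits in total. By a Chernoff bound, all but a small fraction of these sketches succeed, except with probability $e^{-\Omega(m^2)}$. This is the source of the square root.

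\paragraph{Warm-up: a cut that is evenly spread.}
Suppose a cut has value $W$ and every piece contributes $O(W/m^2)$ to it. We can then cap each piece's estimate at $O(W/m^2)$ and add up the results. A failed sketch does little damage, wherever it lies.

\paragraph{Concentrated cuts.}
A cut may consist of a single edge, or of a star. A star meets only $O(m)$ pieces, and all their sketches fail with probability $e^{-O(m)}$, which is far too large. Such cuts must be measured without randomness.

Consider the piece between buckets $a$ and $b$, and a cut $S$. Let $P$ count the edges from $a\cap S$ to $b\setminus S$, and let $Q$ count the edges from $a\setminus S$ to $b\cap S$. We want $P+Q$. The difference $P-Q$ is determined by the degrees in the piece, because every edge that does not cross the cut cancels. Moreover, if the crossing edges of the piece all meet one vertex, then $P=0$ or $Q=0$, and $|P-Q|$ is the exact answer. In general, the part that degrees miss is $2\min\{P,Q\}$.

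\paragraph{The missing part is always spread.}
We use $O(\log n)$ bucketings that form a lossless expander. We prove that for \emph{every} graph and \emph{every} cut, the quantities $\min\{P,Q\}$ exceed $O(W/m^2)$ only by a negligible total amount. So we clip each piece's estimate to a short interval starting at $|P-Q|$, and the warm-up argument applies. No union bound over cuts is needed.

\subsection{The lower bound}

Split the vertices into blocks of size $\sigma\approx\sqrt{\log(1/\delta)}$. A block supports only $2^{\tO(\sigma^2)}$ relevant graphs, so some fixed linear sketch must be correct on all of them. If the sketch is much shorter than $n\sigma$ bits, its kernel is a lattice of small index. We need a kernel vector that adds edges across a cut and removes none from it.

After deleting a few coordinates, the kernel spans a subspace that almost contains each coordinate direction. Projecting the $\pm1$ pattern of a random cut onto this subspace then changes no sign, by hypercontractivity. Scaling and rounding give the required vector.

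\subsection{Organization}
Section~\ref{sec:prelim} fixes the model and states the results we cite. Section~\ref{sec:spread} proves the spreading property, and Section~\ref{sec:amplify} gives the algorithm. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:apps} lists applications.

\section{Preliminaries and notations}\label{sec:prelim}

We write $\log$ for the base-two logarithm and $z_+=\max\{z,0\}$. For a vector $w$ and a set $a$ of coordinates, $w(a)=\sum_{i\in a}w_i$. A maximum of nonnegative numbers over the empty set is zero.

\subsection{Streams and cut oracles}

A stream is a sequence of at most $L=n^{O(1)}$ updates. Each update changes the multiplicity of one pair of distinct vertices by $\pm1$, and multiplicities never become negative. Let $X$ be the symmetric matrix of final multiplicities, and put
\[
\cut(S)=\sum_{i\in S,\ j\notin S}X_{ij}.
\]
Space is the number of bits kept while reading the stream. Random bits are not charged, and the failure probability is taken in the worst case over streams. Our reduction uses no randomness beyond that of the algorithm it calls.

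\begin{definition}[Cut oracle]
A function $\Est:2^{[n]}\to\R$ is an \emph{$\varepsilon$-cut oracle} if $|\Est(S)-\cut(S)|\le\varepsilon\cut(S)$ for every $S$. A weighted graph on $[n]$ is an \emph{$\varepsilon$-cut sparsifier} if it has $O(n/\varepsilon^2)$ edges and its cut function is an $\varepsilon$-cut oracle.
\end{definition}

\subsection{Cited results}

\begin{fact}[Constant-error cut sketches]\label{fact:base}
For graphs on $\nu\le2n$ vertices, there are linear sketches that yield an $\eta$-cut oracle with probability at least $2/3$. They take $\tO(\nu/\eta^2)$ measurements for simple graphs~\cite{AGM12b,KLMMS14}, and $\tO(\nu/\eta^3)$ measurements for graphs with integer weights at most $n^{O(1)}$~\cite{CKL22}. As usual, each measurement is stored in $\tO(1)$ bits.
\end{fact}

\begin{fact}[{\cite[Corollary~6.1.7(1) and Remark~6.2.5]{JLY26}}]\label{fact:JLY}
Let $R\ge p^8$ be a sufficiently large integer, let $\mathcal X\subseteq\Z_{\ge0}^p$ consist of vectors of Euclidean norm at most $R^{1/3}$, and let $f:\mathcal X\to\{0,1\}$. Suppose an $s$-bit algorithm computes $f$ with failure probability at most $\delta$ on every strict turnstile stream of length at most $R^4$ that ends in $\mathcal X$. Then there is a distribution over pairs $(\cA,g)$, where $\cA$ is a homomorphism from $\Z^p$ onto a group of order $2^{O(s)}$, such that $\Pr[g(\cA x)\ne f(x)]\le8\delta$ for every $x\in\mathcal X$.
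\end{fact}

The constant in $O(s)$ is absolute. In particular, it does not depend on $\delta$.

The determinant and the dual $\Lambda^*$ of a lattice $\Lambda$ are taken inside its real span. The zero lattice has determinant $1$.

\begin{fact}[Transference~\cite{Ban93}]\label{fact:transference}
If $\Lambda$ has rank $r$ and every nonzero vector of $\Lambda^*$ has norm at least $\rho$, then every point in the span of $\Lambda$ is within distance $r/(2\rho)$ of $\Lambda$.
\end{fact}

\begin{fact}[Hypercontractivity~{\cite[Theorem~9.21]{OD14}}]\label{fact:hyper}
A real multilinear polynomial $\phi$ of degree at most two in independent uniform signs satisfies $\|\phi\|_r\le(r-1)\|\phi\|_2$ for all $r\ge2$.
\end{fact}

\subsection{Global parameters}

\begin{center}
\begin{tabular}{ll}
\toprule
Symbol & Role\\
\midrule
$\eta$ & Internal accuracy, with $1/\eta$ an integer and $\eta\le1/4$.\\
$k$ & Size of the sets that must expand.\\
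$m=8k/\eta$ & Number of buckets in each bucketing.\\
$K=\lceil\eta^{-1}\log(4n)\rceil$ & Number of bucketings.\\
$\gamma=\eta^5/256$ & Failure probability of the sketch of one piece.\\
$W=2\cut(S)$ & Weight of the ordered pairs that cross the cut $S$.\\
\bottomrule
\end{tabular}
\end{center}

\section{Spreading a cut over pieces}\label{sec:spread}

This section contains no randomness. We first show that when a nonnegative vector is hashed by an expander, the heavy buckets are dominated by single coordinates. We then apply this to the rows and to the columns of a cut.

\subsection{Heavy buckets of a vector}

The next statement is the standard existence result for lossless expanders. Appendix~\ref{app:expander} recalls its proof.

\begin{fact}\label{fact:expander}
There are maps $h_1,\dots,h_K:[n]\to[m]$ such that every $U\subseteq[n]$ with $|U|\le k$ satisfies
\begin{equation}\label{eq:expand}
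\frac1K\sum_{t=1}^K|h_t(U)|\ge(1-\eta)|U|.
\end{equation}
\end{fact}

Fix such maps. The $m$ preimages of points under $h_t$, some possibly empty, are the \emph{buckets of $h_t$}. Given $w\in\R_{\ge0}^n$, call a bucket $a$ \emph{heavy for $w$} if $w(a)>\|w\|_1/(\eta k)$.

\begin{lemma}[Heavy buckets are dominated]\label{lem:one}
For every $w\in\R^n_{\ge0}$,
\[
\frac1K\sum_{t=1}^K\ \sum_{\substack{a\text{ bucket of }h_t\\ a\text{ heavy for }w}}\Bigl(w(a)-\max_{i\in a}w_i\Bigr)\le3\eta\|w\|_1.
\]
\end{lemma}

\begin{proof}
Each $h_t$ has fewer than $\eta k$ heavy buckets. Let $U$ be the set of coordinates that lie in a heavy bucket of $h_t$ for more than $2\eta K$ values of $t$.

We claim that $|U|<k$. Otherwise, choose $U'\subseteq U$ of size $k$. The size of $h_t(U')$ is at most the number of heavy buckets plus the number of elements of $U'$ outside them. Averaging over $t$ gives
\[
\frac1K\sum_t|h_t(U')|<\eta k+(1-2\eta)k=(1-\eta)k,
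\]
which contradicts \eqref{eq:expand}.

For every bucket $a$,
\[
w(a)-\max_{i\in a}w_i\le w(a\setminus U)+\Bigl(w(a\cap U)-\max_{i\in a\cap U}w_i\Bigr).
\]
Summed over the heavy buckets and averaged over $t$, the first term is at most $2\eta\|w\|_1$, by the definition of $U$. For the second term, put $U_z=\{i\in U:w_i>z\}$. Summing over all buckets of $h_t$ gives
\[
\sum_a\Bigl(w(a\cap U)-\max_{i\in a\cap U}w_i\Bigr)=\int_0^\infty\bigl(|U_z|-|h_t(U_z)|\bigr)\,dz.
\]
Since $|U_z|<k$, \eqref{eq:expand} bounds the average of this over $t$ by $\eta\int_0^\infty|U_z|\,dz\le\eta\|w\|_1$.
\end{proof}

\subsection{The two orientations of a piece}

\begin{definition}[Pieces]\label{def:piece}
A \emph{piece} is a tuple $\pi=(t,t',a,b)$, where $a$ is a bucket of $h_t$ and $b$ is a bucket of $h_{t'}$. Its graph $G_\pi$ is the bipartite multigraph on disjoint copies of $a$ and $b$, with $X_{ij}$ edges between the copy of $i\in a$ and the copy of $j\in b$. For a cut $S$, define
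\[
P_\pi=\sum_{i\in a\cap S,\ j\in b\setminus S}X_{ij},\qquad
Q_\pi=\sum_{i\in a\setminus S,\ j\in b\cap S}X_{ij},
\]
and put $M_\pi=P_\pi+Q_\pi$ and $\mu_\pi=\min\{P_\pi,Q_\pi\}$.
\end{definition}

There are $K^2m^2$ pieces. The number $M_\pi$ is the value of the cut of $G_\pi$ formed by the copies of the vertices in $S$. For fixed $(t,t')$, every ordered pair of vertices belongs to exactly one piece. Hence
\begin{equation}\label{eq:total}
\frac1{K^2}\sum_\pi M_\pi=2\cut(S)=W.
\end{equation}

The next lemma says that the smaller orientation is spread over the pieces.

\begin{lemma}[Spreading]\label{lem:two}
For every multigraph, every cut $S$, and every $\theta\ge W/(\eta k)^2$,
\[
\frac1{K^2}\sum_\pi(\mu_\pi-\theta)_+\le6\eta W.
\]
\end{lemma}

\begin{proof}
Let $F_{ij}=X_{ij}$ if exactly one of $i,j$ is in $S$, and $F_{ij}=0$ otherwise. The entries of $F$ sum to $W$. The entries in a fixed row $i$ count only toward the $P_\pi$ if $i\in S$, and only toward the $Q_\pi$ if $i\notin S$. Likewise, the entries in a fixed column count toward only one of the two. Let $w_i=\sum_jF_{ij}$, so that $\|w\|_1=W$. We split the pieces according to their first bucket $a$.

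\emph{The bucket $a$ is heavy for $w$.}
Delete from $F$ the row $i\in a$ with the largest $w_i$. In each piece $(t,t',a,b)$ this leaves one of $P_\pi,Q_\pi$ unchanged, so $\mu_\pi$ is at most the weight that remains in the piece. For each $t'$ we obtain
\[
\sum_b\mu_{(t,t',a,b)}\le w(a)-\max_{i\in a}w_i.
\]
By Lemma~\ref{lem:one}, these pieces contribute at most $3\eta W$ to the left side of the claim.

\emph{The bucket $a$ is not heavy for $w$.}
Define $w^a_j=\sum_{i\in a}F_{ij}$. Then $\|w^a\|_1=w(a)\le W/(\eta k)$, and $M_\pi=w^a(b)$ for $\pi=(t,t',a,b)$. If $b$ is not heavy for $w^a$, then
\[
\mu_\pi\le M_\pi\le\frac{\|w^a\|_1}{\eta k}\le\theta,
\]
and the piece contributes nothing. If $b$ is heavy for $w^a$, deleting the column $j\in b$ with the largest $w^a_j$ shows that $\mu_\pi\le w^a(b)-\max_{j\in b}w^a_j$. Lemma~\ref{lem:one}, applied to $w^a$, now gives
\[
\frac1K\sum_{t'}\sum_b\bigl(\mu_{(t,t',a,b)}-\theta\bigr)_+\le3\eta\,w(a).
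\]
Summing over $a$ and averaging over $t$ gives at most $3\eta W$.
\end{proof}

\section{From constant confidence to high confidence}\label{sec:amplify}

We now combine the spreading lemma with independent sketches of the pieces.

\begin{theorem}[Amplification]\label{thm:amplify}
Let $0<\varepsilon<1$ and $0<\delta\le1/3$, and put $\eta=1/\lceil17/\varepsilon\rceil$. Let $\beta\ge\log n$. Suppose that for every $\nu\le2n$ there is a \emph{base algorithm} that uses $\nu\beta$ bits on $\nu$-vertex streams of length at most $2L$ and outputs an $\eta$-cut oracle with probability at least $2/3$. Then there is an algorithm for $n$-vertex streams of length at most $L$ that outputs an $\varepsilon$-cut oracle with probability at least $1-\delta$, using
\[
O\Bigl(n\beta\cdot\varepsilon^{-7/2}\log(2/\varepsilon)\log n\cdot\bigl(\log n+\sqrt{\log(1/\delta)}\bigr)\Bigr)
\]
bits. If the input graph is simple, the base algorithm is run only on simple graphs.
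\end{theorem}

\begin{proof}
Let $k$ be the least positive integer for which $m=8k/\eta$ satisfies
\begin{equation}\label{eq:k}
\gamma K^2m^2\ge3\ln(1/\delta).
\end{equation}
Then $Km=O\bigl(K/\eta+\sqrt{\ln(1/\delta)/\gamma}\bigr)=O\bigl(\varepsilon^{-5/2}(\log n+\sqrt{\log(1/\delta)})\bigr)$.

\medskip\noindent\emph{What is stored.}
The algorithm stores the maps of Fact~\ref{fact:expander}, which are fixed in advance, and two further objects.
\begin{enumerate}
\item For every vertex $i$ and every bucket $b$ of every $h_t$, it keeps the exact degree $X(i,b)=\sum_{j\in b}X_{ij}$.
\item For every piece $\pi$ with both buckets nonempty, it runs $O(\log(1/\gamma))$ copies of the base algorithm on $G_\pi$. All copies, over all pieces, are independent.
\end{enumerate}
An update to the pair $\{i,j\}$ changes $2K$ degrees and causes $2K^2$ updates to pieces. For fixed $(t,t')$, the graphs $G_\pi$ have $2nm$ vertices in total. The space is therefore $O(nK^2m\beta\log(1/\gamma))$, which is the claimed bound.

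\medskip\noindent\emph{The good event.}
Let $\widehat M_\pi$ be the median of the estimates of $M_\pi$ given by the copies for $\pi$. For a piece with an empty bucket, put $\widehat M_\pi=0$. Call $\pi$ \emph{bad} if at least half of its copies fail to be $\eta$-cut oracles, and call every other piece \emph{good}. A good piece satisfies $|\widehat M_\pi-M_\pi|\le\eta M_\pi$ for all cuts $S$ simultaneously.

We choose the number of copies so that each piece is bad with probability at most $\gamma$. These events are independent. By the Chernoff bound and \eqref{eq:k},
\[
\Pr[\text{more than }2\gamma K^2m^2\text{ pieces are bad}]\le e^{-\gamma K^2m^2/3}\le\delta.
\]
Assume from now on that at most $2\gamma K^2m^2$ pieces are bad. The rest of the proof is deterministic and holds for every $S$.

\medskip\noindent\emph{The estimator.}
For $\pi=(t,t',a,b)$, the stored degrees determine
\[
D_\pi=\Bigl|\sum_{i\in a\cap S}X(i,b)-\sum_{j\in b\cap S}X(j,a)\Bigr|=|P_\pi-Q_\pi|=M_\pi-2\mu_\pi.
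\]
Indeed, the pairs with both ends in $S$ appear in both sums and cancel.

Let $\lambda$ range over the powers of two from $1$ to $2^{\lceil\log(2L)\rceil}$. It serves as a guess for $W$. Put $\theta_\lambda=\lambda/(\eta k)^2$, and let $c_{\pi,\lambda}(z)$ be the point of the interval $[D_\pi,D_\pi+2\theta_\lambda]$ nearest to $z$. Define
\[
Z_\lambda=\frac1{K^2}\sum_\pi c_{\pi,\lambda}(\widehat M_\pi),
\qquad
\Est(S)=\frac12\max_\lambda\,(Z_\lambda-\eta\lambda)_+.
\]

\medskip\noindent\emph{Accuracy.}
Let $Y_\lambda=K^{-2}\sum_\pi c_{\pi,\lambda}(M_\pi)$ be the value that exact sketches would give. Since $M_\pi=D_\pi+2\mu_\pi$, we have
\[
c_{\pi,\lambda}(M_\pi)=M_\pi-2(\mu_\pi-\theta_\lambda)_+.
\]
By \eqref{eq:total} and Lemma~\ref{lem:two},
\begin{equation}\label{eq:ideal}
Y_\lambda\le W\quad\text{for all }\lambda,
\qquad
Y_\lambda\ge(1-12\eta)W\quad\text{for }\lambda\ge W.
\end{equation}

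The map $c_{\pi,\lambda}$ is $1$-Lipschitz, so a good piece changes its term by at most $\eta M_\pi$. The range of $c_{\pi,\lambda}$ has length $2\theta_\lambda$, so a bad piece changes its term by at most $2\theta_\lambda$. Hence
\begin{equation}\label{eq:noise}
|Z_\lambda-Y_\lambda|\le\eta W+2\gamma m^2\cdot2\theta_\lambda
=\eta W+\frac{256\gamma}{\eta^4}\lambda=\eta W+\eta\lambda.
\end{equation}

By \eqref{eq:ideal} and \eqref{eq:noise}, $Z_\lambda-\eta\lambda\le(1+\eta)W$ for every $\lambda$. In particular, $\Est(S)=0$ if $W=0$. If $W>0$, then $1\le W\le2L$, so some guess satisfies $W\le\lambda<2W$. For this guess,
\[
Z_\lambda-\eta\lambda\ge(1-13\eta)W-2\eta\lambda\ge(1-17\eta)W.
\]
Since $W=2\cut(S)$ and $17\eta\le\varepsilon$, the function $\Est$ is an $\varepsilon$-cut oracle.
\end{proof}

Taking the base algorithms from Fact~\ref{fact:base} gives Theorem~\ref{thm:intro-upper}.

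\begin{corollary}\label{cor:upper}
For $0<\delta\le1/3$, an $\varepsilon$-cut oracle can be computed with failure probability $\delta$ in $\tO(n\varepsilon^{-11/2}\sqrt{\log(1/\delta)})$ bits for simple graphs, and in $\tO(n\varepsilon^{-13/2}\sqrt{\log(1/\delta)})$ bits for multigraphs.
\end{corollary}

\section{The square root is necessary}\label{sec:lower}

The goal of this section is the following bound.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large and let $0<\delta\le n^{-20}$. An algorithm that decides connectivity of the final multigraph, with failure probability at most $\delta$ on every stream of length at most $n^{64}$, uses
\[
\Omega\Bigl(\frac{n}{\log^2n}\cdot\min\Bigl\{n,\sqrt{\tfrac{\log(1/\delta)}{\log n}}\Bigr\}\Bigr)
\]
bits.
\end{theorem}

For $n^{-20}<\delta\le1/3$, Theorem~\ref{thm:intro-lower} follows from the classical $\Omega(n)$ bound for connectivity~\cite{HRR99}.

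We first extract a well-behaved sublattice from any lattice of small index. We then find in it a vector that follows a cut, and finally use this vector to confuse a linear sketch.

\subsection{Regularizing a lattice}

For $E'\subseteq E$, we regard $\R^{E'}$ as a coordinate subspace of $\R^E$.

\begin{lemma}\label{lem:lattice}
Let $|E|=N$, let $\Lambda\subseteq\Z^E$ be a subgroup of index at most $2^\ell$, and let $0<\tau<1/2$. There are a set $E'\subseteq E$ with $|E\setminus E'|\le\ell/\tau$ and a subspace $\mathcal U\subseteq\R^{E'}$ with the following properties.
\begin{enumerate}
\item The orthogonal projection $\Pi$ of $\R^{E'}$ onto the complement of $\mathcal U$ satisfies $\Pi_{ee}\le2\tau$ for all $e\in E'$.
\item Every point of $\mathcal U$ is within Euclidean distance $2N$ of $\Lambda\cap\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among all pairs $(E',\Lambda_0)$ with $E'\subseteq E$ and $\Lambda_0$ a subgroup of $\Lambda\cap\Z^{E'}$, choose one that minimizes
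\[
\Psi=\ln\det\Lambda_0+\bigl(|E'|-\rank\Lambda_0\bigr)+\tau|E\setminus E'|.
\]
The square of $\det\Lambda_0$ is a positive integer. Thus the minimum is attained, and all three terms are nonnegative. The pair $(E,\Lambda)$ has $\Psi\le\ell$, so $|E\setminus E'|\le\ell/\tau$. Let $\mathcal U$ be the span of $\Lambda_0$.

For a nonzero $y\in\Lambda_0^*$, we have $\langle y,\Lambda_0\rangle=d\Z$ for an integer $d\ge1$. The lattice $\Lambda_0\cap y^\perp$ has rank one less than $\Lambda_0$, and
\begin{equation}\label{eq:slice}
\det(\Lambda_0\cap y^\perp)=\frac{\|y\|_2}{d}\det\Lambda_0\le\|y\|_2\det\Lambda_0.
\end{equation}

For the first property, fix $e\in E'$, and let $y$ be the projection of the $e$-th unit vector onto $\mathcal U$. Then $\langle y,x\rangle=x_e$ for $x\in\Lambda_0$. So $y\in\Lambda_0^*$, and $\|y\|_2^2=1-\Pi_{ee}$. If $y=0$, the pair $(E'\setminus\{e\},\Lambda_0)$ would lower $\Psi$ by $1-\tau$, which is impossible. Hence $y\ne0$. Comparing with the pair $(E'\setminus\{e\},\Lambda_0\cap y^\perp)$ and using \eqref{eq:slice} gives
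\[
\tfrac12\ln(1-\Pi_{ee})+\tau\ge0.
\]
Therefore $\Pi_{ee}\le2\tau$.

For the second property, take any nonzero $y\in\Lambda_0^*$ and compare with the pair $(E',\Lambda_0\cap y^\perp)$. This gives $\ln\|y\|_2+1\ge0$, so $\|y\|_2>1/3$. Fact~\ref{fact:transference} places every point of $\mathcal U$ within distance $3N/2$ of $\Lambda_0$.
\end{proof}

\subsection{A lattice vector that follows a cut}

Let $V_1,\dots,V_q$ be disjoint vertex sets of size $\sigma\ge2$, which we call \emph{blocks}. Let $E_j$ be the set of pairs inside $V_j$, and put $E=\bigcup_jE_j$ and $N=|E|$. For $S\subseteq V_j$, a pair in $E_j$ \emph{crosses} $S$ if exactly one of its ends is in $S$. Put
\[
r=\lceil\log(10N)\rceil,\qquad\tau=\frac1{32r^2},\qquad B=8N.
\]

\begin{lemma}\label{lem:signs}
Let $\Lambda\subseteq\Z^E$ have index at most $2^\ell$, where $\ell<\tau N$. There are a block $V_j$, a set $S\subseteq V_j$, and a vector $\Delta\in\Lambda$ with $\|\Delta\|_\infty\le B$, such that $\Delta$ is nonnegative on every pair of $E_j$ that crosses $S$ and positive on at least one of them.
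\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lattice}. Since $\ell/\tau<N$, the set $E'$ contains some pair $e_0$, say $e_0\in E_j$. Choose independent uniform signs $(\chi_v)_{v\in V_j}$, and let $S=\{v:\chi_v=1\}$. Define $\xi\in\R^{E'}$ by $\xi_{\{u,v\}}=-\chi_u\chi_v$ on $E_j\cap E'$, and by zero elsewhere. Thus $\xi$ equals $1$ on the crossing pairs in $E'$.

For $e\in E'$, the coordinate $(\Pi\xi)_e$ is a polynomial of degree two in the signs. Distinct pairs give distinct monomials, so its second moment is
\[
\sum_{f\in E_j\cap E'}\Pi_{ef}^2\le\Pi_{ee}\le2\tau=\frac1{16r^2}.
\]
By Fact~\ref{fact:hyper}, its $r$-th norm is at most $1/4$. Markov's inequality gives
\[
\Pr\bigl[|(\Pi\xi)_e|\ge1/2\bigr]\le2^{-r}\le\frac1{10N}.
\]
The pair $e_0$ crosses $S$ with probability $1/2$. Hence we can fix signs for which $e_0$ crosses $S$ and $\|\Pi\xi\|_\infty<1/2$.

The vector $4N(\xi-\Pi\xi)$ lies in $\mathcal U$. Its entries have absolute value less than $6N$, and they exceed $2N$ on the crossing pairs in $E'$. Let $\Delta\in\Lambda\cap\mathcal U$ be within distance $2N$ of it. Then $\|\Delta\|_\infty\le8N$. Moreover, $\Delta$ is positive on the crossing pairs in $E'$, including $e_0$, and it vanishes outside $E'$.
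\end{proof}

\subsection{The hard inputs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put
\[
\sigma=\Bigl\lfloor\min\Bigl\{\frac n2,\sqrt{\frac{\log(1/\delta)}{5\log n}}\Bigr\}\Bigr\rfloor\ge2.
\]
Reserve one vertex as a \emph{hub}, and form $q=\lfloor(n-1)/\sigma\rfloor$ blocks from the others. Then $(n-1)\sigma/8\le N\le n^2/2$.

A \emph{configuration} is a triple $(j,S,d)$. Here $S$ is a nonempty proper subset of $V_j$, and $d\in\{-B,\dots,B\}^{E_j}$ is nonnegative on the pairs that cross $S$. It defines a multigraph $x(j,S,d)$ as follows.
\begin{itemize}
\item The hub has one edge to each other vertex outside $S$.
\item A pair $e\in E_j$ that crosses $S$ has multiplicity $d_e$.
\item Every other pair $e\in E_j$ has multiplicity $B+1+d_e\ge1$.
\end{itemize}
We add noise $Z$, uniform on $\{0,\dots,T-1\}^{E\setminus E_j}$ with $T=100NB$. The set $S$ induces a connected graph, and so does its complement. Therefore $x(j,S,d)+Z$ is connected exactly when $d$ is positive on some crossing pair.

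All multiplicities are at most $T\le200n^4$, so these inputs have norm at most $200n^5\le n^{16/3}$. Suppose the algorithm uses $s$ bits. Fact~\ref{fact:JLY}, with $p=\binom n2$ and $R=n^{16}$, gives a random linear sketch $(\cA,g)$ of image size $2^{O(s)}$ that errs with probability at most $8\delta$ on each input.

The number of configurations is at most
\[
n2^\sigma(2B+1)^{\sigma^2}\le n^{4\sigma^2}\le\frac1{80\delta}.
\]
Sum the error probabilities, taken over $Z$, across all configurations. The expectation of this sum over $(\cA,g)$ is at most $1/10$. We may therefore fix $(\cA,g)$ so that its error probability over $Z$ is at most $1/10$ on \emph{every} configuration.

Let $\Lambda=\{\Delta\in\Z^E:\cA\Delta=0\}$. Its index is $2^\ell$ with $\ell=O(s)$. Suppose that $\ell<\tau N$, and take $j,S,\Delta$ from Lemma~\ref{lem:signs}. Write $\Delta=d+\Delta'$, with $d$ supported on $E_j$ and $\Delta'$ on $E\setminus E_j$. Both $(j,S,0)$ and $(j,S,d)$ are configurations. The first gives disconnected graphs, and the second gives connected graphs. Since $\cA\Delta=0$,
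\[
\cA\bigl(x(j,S,0)+Z\bigr)=\cA\bigl(x(j,S,d)+Z+\Delta'\bigr).
\]
The total variation distance between $Z$ and $Z+\Delta'$ is at most $\|\Delta'\|_1/T\le1/100$. So the decoder answers ``disconnected'' on $x(j,S,d)+Z$ with probability at least $0.89$, a contradiction.

Hence $\ell\ge\tau N$, which gives $s=\Omega(n\sigma/\log^2n)$.
\end{proof}

\section{Applications}\label{sec:apps}

\paragraph{Sparsifiers and minimum cuts.}
The two bounds match for the standard problems about cut values.

\begin{corollary}\label{cor:tight}
Fix $0<\varepsilon<1$, and let $0<\delta\le1/3$. On multigraph streams of length at most $n^{64}$, each of the following tasks has space complexity $\widetilde\Theta\bigl(n\min\{n,\sqrt{\log(1/\delta)}\}\bigr)$ at failure probability $\delta$: computing an $\varepsilon$-cut oracle, computing an $\varepsilon$-cut sparsifier, and approximating the minimum cut value within $1\pm\varepsilon$.
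\end{corollary}

\begin{proof}
Each task decides connectivity, so Theorem~\ref{thm:intro-lower} gives the lower bound. For the upper bound, either store $X$ in $O(n^2\log n)$ bits or use Corollary~\ref{cor:upper}. An oracle approximates the minimum cut by minimizing over nonempty proper subsets.

To obtain a sparsifier, compute an $\alpha$-cut oracle with $\alpha=\varepsilon/10$. By~\cite{BSS12}, the input has a reweighted subgraph with $O(n/\alpha^2)$ edges whose cuts are correct within $1\pm\alpha$. Round its weights up to multiples of $\alpha/n^2$. Nonempty cuts of the input have value at least one, so all cuts stay correct within $1\pm2\alpha$. They are then within $1\pm4\alpha$ of the oracle's values. Search for any graph with that many edges, and with weights on this grid, that agrees with the oracle within $1\pm4\alpha$. Its cuts are correct within $1\pm\varepsilon$.
\end{proof}

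\paragraph{Leakage of the random bits.}
Suppose an adversary learns an arbitrary $\Gamma$-bit function of the algorithm's coins, for some $\Gamma\ge1$, and then chooses the stream. Once its own coins are fixed, it can produce only $2^\Gamma$ streams. Taking $\delta=2^{-\Gamma}/n$ and a union bound shows that $\tO(n\sqrt\Gamma\,\varepsilon^{-O(1)})$ bits suffice to approximate all cuts with probability $1-1/n$. Repetition would give $\tO(n\Gamma\,\varepsilon^{-O(1)})$ bits.

\paragraph{Distributed sketching.}
The sketches in Fact~\ref{fact:base} consist of $\tO(\eta^{-O(1)})$ bits per vertex, computed from that vertex's incident edges. In Theorem~\ref{thm:amplify}, a vertex appears in $2K^2m$ pieces and has $Km$ stored degrees. So, with public coins, each vertex can send $\tO(\sqrt{\log(1/\delta)}\,\varepsilon^{-O(1)})$ bits to a referee, who then approximates every cut with probability $1-\delta$.

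\medskip
We do not know whether spectral sparsifiers of simple graphs admit the same dependence on $\delta$. Our deterministic estimate $|P_\pi-Q_\pi|$ is specific to cuts.

\appendix
\section{Proof of Fact~\ref{fact:expander}}\label{app:expander}

Choose the maps uniformly and independently. Fix $U$ with $1\le|U|=u\le k$, and reveal the $Ku$ values $h_t(i)$, $i\in U$, one at a time. Call a value a \emph{repeat} if the same map has already taken it. Whatever the past, a value is a repeat with probability at most $k/m=\eta/8$.

If \eqref{eq:expand} fails for $U$, there are at least $z=\lceil\eta Ku\rceil$ repeats. This has probability at most
\[
\binom{Ku}{z}\Bigl(\frac\eta8\Bigr)^z\le\Bigl(\frac e8\Bigr)^z\le2^{-\eta Ku}\le(4n)^{-u}.
\]
The sum over all $U$ is at most $\sum_{u\ge1}4^{-u}<1$, so suitable maps exist. \qed

\end{document}
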